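\documentclass[11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\conv}{\operatorname{conv}}

\title[Polynomial Erd\H{o}s--Szekeres bounds for convex bodies]{Polynomial Erd\H{o}s--Szekeres bounds for finite planar families of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every family of more than $\binom n2$ pairwise disjoint planar convex bodies, any four of which are in convex position, has $n$ members in convex position. With a construction of Pach and T\'oth, this determines the order of magnitude of a function of Bisztriczky and Fejes T\'oth, previously placed between $n^2$ and $n^3$. We then allow the bodies to cross. If any two have at most $2t$ common tangents and any five (any four, when $t=2$) are in convex position, then a number of bodies polynomial in $n$ suffices. This replaces the Ramsey-type bounds in a theorem of Dobbins, Holmsen and Hubard. The upper bounds are proved in the arrangement of the dual curves of the bodies.

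\medskip\noindent
{\bf Keywords.} Convex position, Erd\H{o}s--Szekeres theorem, double pseudolines, common tangents, $d$-intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Convex position is a matter of supporting lines, and we study it in the space of lines. We first recall how a body becomes a curve in that space. We then describe the problem, what was known about it, and what is proved here.

\subsection{Convex bodies and dual curves}
The following notions are used throughout. All families are finite.
\begin{enumerate}
\item A \emph{body} is a nonempty compact convex subset of $\mathbb R^2$. A \emph{direction} is a point of the circle $\mathbb R/2\pi\mathbb Z$. The support function of a body $B$ is $h_B(\theta)=\max\{x\cos\theta+y\sin\theta : (x,y)\in B\}$.
\item Habert and Pocchiola~\cite{HP} replace a body by the boundary of the set of lines missing its interior. This boundary is a \emph{double pseudoline}, and they study a family of disjoint bodies through the arrangement of these curves alone. We adopt their point of view. The curve has two lifts to the cylinder of oriented lines, and one of them is the graph of $h_B$. As in~\cite{DHH14,DHH16} we keep only this lift, and we call it the \emph{dual curve} of $B$.
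\item A \emph{common tangent} of $B$ and $C$ is a direction at which $h_B=h_C$; separating tangents are not counted. It is \emph{proper} if $h_B-h_C$ changes sign there. A family has \emph{class $t$} if any two of its members have at most $2t$ common tangents, all proper.
\item We write $U(B,C)=\{\theta : h_B(\theta)>h_C(\theta)\}$, and we say that $C$ \emph{hides} $B$ in the other directions. In a family of class $t$ the open set $U(B,C)$ has at most $t$ components.
\item A family is in \emph{convex position} if no member lies in the convex hull of the union of the others. It is \emph{$k$-convex} if all its subfamilies of size at most $k$ are in convex position.
\item Given a family of class $t$, we choose the direction $0$ so that it is not a common tangent, and we identify the other directions with the interval $(0,2\pi)$. The family is linearly ordered by putting $A<B$ when $h_A(0)>h_B(0)$. We then say that $A$ is \emph{earlier} and $B$ is \emph{later}.
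\end{enumerate}

The next proposition is standard; a proof is given in the Appendix. Its first part says that a family is in convex position exactly when each dual curve contributes an edge to the top cell of the arrangement.

\begin{proposition}\label{basics}
\textup{(1)} A body $B$ lies outside the convex hull of a family $\G$, in the sense that $B\not\subseteq\conv\bigcup\G$, if and only if the sets $U(B,C)$, $C\in\G$, have a common point.

\textup{(2)} A family of pairwise disjoint bodies has class $1$.

\textup{(3)} A family of convex polygons with at most $t$ vertices each has class $t$, provided that the vertices of any two of them are distinct and include no collinear triple.
\end{proposition}

\subsection{Definitions and main results}
Let $P_k(n)$ be the largest size of a $k$-convex family of pairwise disjoint bodies with no $n$ members in convex position. Let $P_k^t(n)$ be the corresponding supremum over families of class $t$. Thus $P_k(n)\le P_k^1(n)$. The state of the art, as far as we know it, is as follows.
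\begin{enumerate}
\item Bisztriczky and Fejes T\'oth extended the Erd\H{o}s--Szekeres theorem~\cite{ES} by showing that $P_3(n)$ is finite~\cite{BF89}. They introduced the functions $P_k$ in~\cite{BF90}. Building on Suk's theorem~\cite{Suk} and on~\cite{DHH14}, Holmsen, Mojarrad, Pach and Tardos~\cite{HMPT} showed that $P_3(n)$ and $P_3^1(n)$ are $2^{n+o(n)}$.
\item T\'oth~\cite{To} proved that $P_k(n)$ is linear in $n$ for $k\ge5$.
\item In the remaining case Pach and T\'oth~\cite{PT98} proved that
$$2\left\lfloor \tfrac{n+1}{4}\right\rfloor^2\le P_4(n)<n^3,$$
leaving the order of magnitude open.
\item Pach and T\'oth~\cite{PT00} also found arbitrarily large $3$-convex families of segments with no four members in convex position. They showed that large $4$-convex families of segments do contain $n$ members in convex position. They conjectured that a similar local hypothesis works for any bounded number of crossings.
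\item Dobbins, Holmsen and Hubard~\cite{DHH16} confirmed this conjecture: $P_4^2(n)$ and $P_5^t(n)$ are finite. On the other hand, $4$-convexity is not enough when $t\ge3$. Their proof uses Ramsey's theorem for hypergraphs and gives no polynomial bound.
\end{enumerate}

Our first result closes the gap in item (3).

\begin{theorem}\label{quadratic}
For every $n\ge3$,
$$2\left\lfloor \tfrac{n+1}{4}\right\rfloor^2\le P_4(n)\le P_4^1(n)\le\binom n2 .$$
In particular $P_4(n)=\Theta(n^2)$.
\end{theorem}

The lower bound is that of Pach and T\'oth. For the upper bound we observe that each dual curve rises above all the earlier ones on an interval, and that no later curve hides this whole interval. The two ends of the interval give two transitive relations which together contain every pair.

Our second and third results make the theorems of item (5) polynomial.

\begin{theorem}\label{polynomial}
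For every $t\ge1$ there is a constant $C_t$ such that $P_5^t(n)\le C_t\,n^{e(t)}$, where
$$e(t)=4t^2\log_2\!\big(3\,(1152\,t)^{4t^2}\big)=O(t^4\log 2t).$$
\end{theorem}

\begin{theorem}\label{four}
There is a constant $C$ such that $P_4^2(n)\le n^C$ for all $n\ge2$. In particular this bound holds for $4$-convex families of segments whose endpoints are in general position.
\end{theorem}

Both proofs reduce convex position, which involves all the bodies at once, to a colouring of pairs. We equip each body with a bounded number of test directions, called \emph{probes}, and we record for each pair which probes are hidden. Such a colouring has monochromatic subfamilies of polynomial size. The local hypothesis serves to choose the probes: in a $5$-convex family they can be chosen so that no two bodies hide all the probes of a third. For $4$-convex families of class $2$ this can fail, but only in one way, and a second system of probes disposes of the exception.

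The exponent in Theorem~\ref{polynomial} has to grow with $t$.

\begin{theorem}\label{lower}
For $t\ge3$, $k\ge3$ and $n\ge8t^2$ we have $P_k^t(n)\ge (n/8t)^{\lceil t/(k-1)\rceil}$.
\end{theorem}

The growth of $P_k^t(n)$ is summarized below, with the new entries in bold. Whenever the function is finite it is polynomially bounded, except in the case that contains the classical problem for points.
$$
\begin{array}{c|ccc}
 & k=3 & k=4 & k\ge5\\ \hline
t=1 & 2^{n+o(n)} & \boldsymbol{\Theta(n^2)} & \textbf{polynomial}\\
t=2 & \infty & \textbf{polynomial} & \textbf{polynomial}\\
t\ge3 & \infty & \infty & \textbf{polynomial}
\end{array}
$$

\subsection{Organization of the paper}
Section~\ref{secquad} proves the upper bound of Theorem~\ref{quadratic}. Section~\ref{secprobes} introduces probes and establishes the Ramsey property of the colourings they define. Sections~\ref{secpoly} and~\ref{secfour} prove Theorems~\ref{polynomial} and~\ref{four}. Section~\ref{seclower} contains the lower bound constructions, and Section~\ref{secopen} lists what remains open.

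\section{Quadratic bound}\label{secquad}

In this section $\F$ is a $4$-convex family of class $1$. The argument has three steps:
\begin{enumerate}
\item we cover the order $<$ by two transitive relations;
\item we shrink these relations until they partition $<$;
\item we show that a chain of the first relation and a chain of the second, ending at the same body, form together a family in convex position.
\end{enumerate}

\subsection{Left and right dominance}
For $A<B$ the set $U(B,A)$ is a nonempty open interval whose closure lies in $(0,2\pi)$. Put
$$(\lambda(B),\rho(B))=\bigcap_{A<B}U(B,A),$$
with $\lambda(B)=0$ and $\rho(B)=2\pi$ for the first body. For any other body this set is the intersection of two of the intervals, one with largest left end and one with smallest right end. It is therefore nonempty. For $A<B$ we write
\begin{align*}
A\prec_L B &\quad\text{if } h_A>h_B \text{ on } [0,\lambda(A)],\\
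A\prec_R B &\quad\text{if } h_A>h_B \text{ on } [\rho(A),2\pi].
\end{align*}

\begin{lemma}\label{cover}
The relations $\prec_L$ and $\prec_R$ are transitive, and every pair $A<B$ belongs to at least one of them.
\end{lemma}
\begin{proof}
Suppose that $A\prec_L B\prec_L C$. The interval $U(B,A)$ lies to the right of $\lambda(A)$ and contains $(\lambda(B),\rho(B))$. Hence $\lambda(B)>\lambda(A)$, and $h_A>h_B>h_C$ on $[0,\lambda(A)]$. The relation $\prec_R$ is symmetric to $\prec_L$.

Suppose that a pair $A<B$ belongs to neither relation. Then the closure of $U(B,A)$ meets both $[0,\lambda(A)]$ and $[\rho(A),2\pi]$. So $B$ hides $A$ on the whole interval $(\lambda(A),\rho(A))$. Outside this interval $A$ is hidden by at most two earlier bodies. By Proposition~\ref{basics}, $A$ lies in the convex hull of at most three other bodies, a contradiction.
\end{proof}

\subsection{The refinement lemma}
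The next lemma is the familiar fact behind the lattice property of the weak order on permutations. We include its proof.

\begin{lemma}\label{refine}
There are transitive relations ${\ll_L}\subseteq{\prec_L}$ and ${\ll_R}\subseteq{\prec_R}$ such that every pair $A<B$ belongs to exactly one of them.
\end{lemma}
\begin{proof}
Let $S$ be the set of pairs $A<B$ that are not in $\prec_R$, and let $\ll_L$ be its transitive closure. By Lemma~\ref{cover}, $\ll_L$ is contained in $\prec_L$. Let $\ll_R$ consist of the remaining pairs; it is contained in $\prec_R$.

Suppose that $A\ll_R B\ll_R C$ but $A\ll_L C$. Take a chain of pairs of $S$ leading from $A$ to $C$. It does not pass through $B$, so it contains a pair $(X,Y)$ with $X<B<Y$. Since $\prec_R$ is transitive, $(X,B)$ or $(B,Y)$ is in $S$. Then $A\ll_L B$ or $B\ll_L C$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{quadratic}]
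For $B\in\F$ let $\X$ be a longest $\ll_L$-chain ending at $B$, and let $\Y$ be a longest $\ll_R$-chain ending at $B$. Put $x(B)=|\X|$ and $y(B)=|\Y|$. If $A<B$ then $x(A)<x(B)$ or $y(A)<y(B)$. So the labels $(x(B),y(B))$ are distinct.

The two chains have only $B$ in common. We claim that $\X\cup\Y$ is in convex position. Let $A\in\X\setminus\{B\}$, and let $C$ be a later member of $\X\cup\Y$. If $C\in\X$ then $A\ll_L C$. The same holds if $C\in\Y\setminus\{B\}$, because $A\ll_R C\ll_R B$ would contradict $A\ll_L B$. Hence, just to the right of $\lambda(A)$, no later member of $\X\cup\Y$ hides $A$. No earlier body hides it there either. In the same way each $A\in\Y\setminus\{B\}$ is on top just to the left of $\rho(A)$. Finally $B$ is on top on $(\lambda(B),\rho(B))$. This proves the claim.

If $\F$ has no $n$ members in convex position, it follows that $x(B)+y(B)\le n$. There are $\binom n2$ pairs of positive integers with sum at most $n$.
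\end{proof}

\begin{remark}
The labels are those of Seidenberg's proof~\cite{Se} of the monotone subsequence theorem. Joining two chains at a common end is the usual way of finding unimodal subsequences; see~\cite{Ch}.
\end{remark}

\section{Probes and types}\label{secprobes}

In this section $\F$ is any family of class $t$. We attach a colouring of pairs to a choice of test directions, and we show that it has large monochromatic subfamilies. The method is known. One finds two subfamilies of linear size between which the colour is constant, and iterates; see Erd\H{o}s and Hajnal~\cite{EH} and Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{APPRS}. We give full proofs, since we need the dependence on $t$.

\subsection{Definitions}
A \emph{system of $r$ probes} assigns to each $B\in\F$ directions $d_1(B),\dots,d_r(B)$ in $(0,2\pi)$. We require that all these directions be distinct and that none be a common tangent. The other conditions that we impose on probes are open, so this requirement can always be met by a small perturbation.

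The \emph{type} of a pair $A<B$ is $(P,Q)$, where
$$P=\{i : A\text{ hides }B\text{ at }d_i(B)\},\qquad Q=\{i : B\text{ hides }A\text{ at }d_i(A)\}.$$
An index $i\in\{1,\dots,r\}$ is \emph{free} for the pair if $i\notin P\cup Q$. We shall use the following observation repeatedly.
\begin{quote}
If one index $i$ is free for all pairs of a subfamily, then this subfamily is in convex position.
\end{quote}
Indeed, each member $B$ is then above all the others at $d_i(B)$.

\subsection{The slab lemma}

\begin{lemma}[Slab Lemma]\label{slab}
Let $\Y$ be a nonempty family of class $t$. Let $X$ be a nonempty finite subset of $(0,2\pi)\times\mathbb R$ whose points have distinct first coordinates and lie on no dual curve of $\Y$. Then there are $X'\subseteq X$ and $\Y'\subseteq\Y$ with
$$|X'|\ge \frac{|X|}{288\,t},\qquad |\Y'|\ge\frac{|\Y|}{4},$$
such that the points of $X'$ lie either all above, or all below, all the dual curves of $\Y'$.
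\end{lemma}
\begin{proof}
Put $N=|\Y|$ and $K=72t$. If $|X|<K$, take one point of $X$ together with the curves on its more populated side.

Otherwise split $X$, from left to right, into $K$ groups of at least $|X|/2K$ points. The groups lie over pairwise disjoint closed intervals. There are at most $tN^2$ pairwise intersections of curves in all. So over one of these intervals, say $I$, at most $N^2/72$ pairs of curves meet.

List the curves by height at the left end of $I$, breaking ties arbitrarily, and set aside the $\lfloor N/3\rfloor$ highest and the $\lfloor N/3\rfloor$ lowest. At least $N/3$ curves remain. One of them, $\gamma$, therefore meets at most $N/12$ other curves over $I$. Counting $\gamma$ itself, at least $\lfloor N/3\rfloor+1-N/12\ge N/4$ curves stay on or above $\gamma$ over $I$. The same bound holds for the curves that stay on or below it.

At least half of the points over $I$ lie on one side of $\gamma$. Take these points and the curves on the other side.
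\end{proof}

\subsection{The product lemma}

\begin{lemma}[Product Lemma]\label{product}
Let $\F$ be a nonempty family of class $t$ with a system of $r$ probes, and put $\beta=\log_2(3\,(1152\,t)^r)$. Colour the $4^r$ types with colours $1,\dots,\kappa$, and give each pair the colour of its type. Let $\omega_c(\F)$ be the largest size of a subfamily all of whose pairs have colour $c$. Then
$$|\F|\le\big(\omega_1(\F)\cdots\omega_\kappa(\F)\big)^{\beta}.$$
\end{lemma}
\begin{proof}
Write $\Pi(\F)$ for the product, and use induction on $|\F|$. The case $|\F|=1$ is trivial.

For $|\F|\ge2$, split $\F$ into an earlier part $\X$ and a later part $\Y$, each of size at least $|\F|/3$. For each index $i$ apply Lemma~\ref{slab} to the points $(d_i(A),h_A(d_i(A)))$, $A\in\X$, and to the curves of $\Y$, and shrink both parts accordingly. Then do the same with the roles of the two parts exchanged.

Altogether each part shrinks by a factor of at most $(288t\cdot4)^r$. We end with $|\X|,|\Y|\ge2^{-\beta}|\F|$, and all pairs in $\X\times\Y$ have the same type. If $c$ is its colour, then $\omega_c(\F)\ge\omega_c(\X)+\omega_c(\Y)$. For every other colour $c'$ we have $\omega_{c'}(\F)\ge\max(\omega_{c'}(\X),\omega_{c'}(\Y))$. Hence
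$$\Pi(\F)\ge\Pi(\X)+\Pi(\Y)\ge2\,(2^{-\beta}|\F|)^{1/\beta}=|\F|^{1/\beta}.\qedhere$$
\end{proof}

Call a subfamily \emph{homogeneous} if all its pairs have the same type. Giving each type its own colour, we see that $\F$ has a homogeneous subfamily of size at least $|\F|^{1/(4^r\beta)}$.

\section{Polynomial bound}\label{secpoly}

We now prove Theorem~\ref{polynomial}. The proof combines
\begin{enumerate}
\item a piercing theorem for unions of intervals, which supplies the probes;
\item the Product Lemma, applied with one colour for each index and one extra colour.
\end{enumerate}

\subsection{Choice of the probes}
We use the following theorem of Kaiser~\cite{Ka}. The existence of some bound goes back to Gy\'arf\'as and Lehel~\cite{GL}.

\begin{theorem}[\cite{Ka}]\label{kaiser}
Consider a finite family of nonempty subsets of the real line, each a union of at most $d$ closed intervals. If no $\nu+1$ of them are pairwise disjoint, then some set of at most $(d^2-d+1)\nu$ points meets them all.
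\end{theorem}

The theorem also holds for open subsets of the circle with at most $d$ components, at the cost of one more point. Indeed, use one point to cut the circle, and discard the sets that contain it. Then shrink the components of the remaining sets to closed intervals, keeping every nonempty pairwise intersection nonempty.

\begin{lemma}[Probe Lemma]\label{probe}
A $5$-convex family of class $t$ has a system of $4t^2$ probes with the following property: for any bodies $A,B,C$ with $A,C\ne B$, some probe of $B$ is hidden neither by $A$ nor by $C$.
\end{lemma}
\begin{proof}
Fix $B$, and consider the open sets $U(B,A)\cap U(B,C)$ for $A,C\neq B$. Each has at most $2t$ components. Any two of them intersect, because $B$ is not in the convex hull of four other bodies. By Theorem~\ref{kaiser} they are all met by a set of at most $4t^2-2t+2\le4t^2$ directions.
\end{proof}

\subsection{Counting}

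\begin{proof}[Proof of Theorem~\ref{polynomial}]
Let $\F$ be a $5$-convex family of class $t$ with no $n$ members in convex position. Take the $r=4t^2$ probes of Lemma~\ref{probe}. Colour each type by its smallest free index, and use the colour $0$ if there is no free index. Then $\omega_i(\F)\le n-1$ for $1\le i\le r$.

We claim that $\omega_0(\F)\le2^{2^r}$. Let $\G$ be a subfamily all of whose pairs have colour $0$, and write $(P(A,B),Q(A,B))$ for the type of a pair $A<B$. For $B\in\G$ put
$$\Sigma(B)=\{P(A,B) : A\in\G,\ A<B\}.$$
Suppose that $\Sigma(B)=\Sigma(C)$ for some $B<C$ in $\G$. Then $P(B,C)=P(A,B)$ for some $A<B$ in $\G$. Hence
$$P(A,B)\cup Q(B,C)=P(B,C)\cup Q(B,C)=\{1,\dots,r\}.$$
So every probe of $B$ is hidden by $A$ or by $C$, contrary to Lemma~\ref{probe}. Thus $\Sigma$ is injective, and the claim follows.

Lemma~\ref{product} now gives $|\F|\le\big(2^{2^r}(n-1)^r\big)^\beta$, and $r\beta=e(t)$.
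\end{proof}

\begin{remark}
Properness of the common tangents was used only to bound the number of components of $U(B,C)$. Without it this number is at most $2t$, and the theorem holds with $e(2t)$ in place of $e(t)$.
\end{remark}

\section{Four common tangents}\label{secfour}

In this section we prove Theorem~\ref{four}. Under $4$-convexity we only know that any three of the sets $U(B,\cdot)$ intersect, and the proof of the Probe Lemma breaks down. We proceed in two steps:
\begin{enumerate}
\item we show that boundedly many probes still take care of all pairs of these sets, except for pairs of one special shape;
\item we show that if this shape occurs everywhere, then four new probes produce a large subfamily in convex position.
\end{enumerate}

\subsection{The interlocking lemma}
Two open subsets $U,V$ of the circle are \emph{interlocked} if each has exactly two components, and these can be named $U^0,U^1$ and $V^0,V^1$ so that
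$$\overline{U^1}\subseteq V^0\qquad\text{and}\qquad\overline{V^1}\subseteq U^0 .$$
No set is interlocked with itself.

\begin{lemma}[Interlocking Lemma]\label{interlock}
There is an absolute constant $\nu$ with the following property. Let $\mathcal U$ be a finite family of open proper subsets of the circle, each with at most two components. Assume that any three of them, not necessarily distinct, have a common point. Let $(U_i,V_i)$, $1\le i\le\nu+1$, be pairs of members of $\mathcal U$ such that the sets $W_i=U_i\cap V_i$ are pairwise disjoint. Then one of these pairs is interlocked.
\end{lemma}
\begin{proof}
Cut the circle at a point that is not an endpoint of a component. The pair $(U_i,V_i)$ has at most eight endpoints. Label each one as the initial or terminal endpoint of the first or second component of $U_i$ or of $V_i$, and write $e(i)$ for the endpoint with label $e$.

Colour each pair of indices $i<j$ by the labels present at $i$ and at $j$, and by the outcomes of all comparisons among the corresponding endpoints. The number of colours is bounded. If $\nu$ is large enough, Ramsey's theorem gives seven indices all of whose pairs have the same colour; we renumber them $1,\dots,7$. The comparison of $e(i)$ with $f(j)$ then depends only on $e$, on $f$, and on the sign of $i-j$.

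Fix $\varepsilon>0$ smaller than the distance between any two distinct points among the endpoints and the cut point. Then:
\begin{itemize}
\item[$(*)$] whether $e(i)+\varepsilon$ lies in $U_j$, and whether it lies in $V_j$, depend only on $e$ and on the sign of $i-j$.
\end{itemize}

The set $U_1\cap V_2\cap U_3$ is nonempty and is not the whole circle. So it contains a point $e(i)+\varepsilon$ with $i\in\{1,2,3\}$. If $i=1$, then by $(*)$ this point lies in $W_2\cap W_3$. If $i=3$, it lies in $W_1\cap W_2$. Hence $i=2$.

Put $x_i=e(i)+\varepsilon$ for $1\le i\le7$. By $(*)$, $x_i\in V_i$, and $x_i\in U_j$ for all $j\ne i$. Moreover $x_i\notin V_j$ for $j\neq i$; otherwise, again by $(*)$, $x_4$ would lie in three of the sets $W_j$. Exchanging the roles of $U$ and $V$, we obtain points $y_i=f(i)+\varepsilon$. In summary, for $j\ne i$,
$$x_i\in V_i,\qquad x_i\in U_j\setminus V_j,\qquad y_i\in U_i,\qquad y_i\in V_j\setminus U_j .$$

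The points $x_i$ are distinct, so they form a strictly monotone sequence. The same holds for the points $y_i$. For $i\ne j$ we have $x_i\ne y_j$, and their comparison depends only on the sign of $i-j$. Suppose that the two signs gave different outcomes. Then $x_1,y_2,x_3,y_4,x_5,y_6$ would be monotone, and $U_7$ would have at least three components. So we may assume that $x_i<y_j$ for all $i\ne j$.

Let $I$ be the closed interval with ends $x_3,x_5$, and let $J$ be the one with ends $y_3,y_5$. These intervals are disjoint, since every $x_i$ is at most $\max(x_1,x_7)$, which is smaller than $y_3$ and $y_5$.

The component $U^1$ of $U_4$ that contains $y_4$ avoids $y_3$ and $y_5$, so its closure lies in $J$. The points $x_3$ and $x_5$ therefore lie in the other component $U^0$. This component is an arc avoiding $y_3$, so it contains $I$. In the same way $V_4$ has a component $V^1$ with closure in $I$, and a component $V^0$ containing $J$. Hence $U_4$ and $V_4$ are interlocked.
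\end{proof}

\subsection{First system of probes}
Let $\F$ be a $4$-convex family of class $2$. For each $B$ apply Lemma~\ref{interlock} to the sets $U(B,A)$, $A\neq B$, and then apply Theorem~\ref{kaiser} with $d=4$. We obtain a system of $r$ probes, with $r$ an absolute constant, such that
\begin{quote}
$U(B,A)\cap U(B,C)$ contains a probe of $B$, unless the two sets are interlocked.
\end{quote}
In particular every set $U(B,A)$ contains a probe of $B$. We also give each body a probe lying between $0$ and the first common tangent of the family.

Let $\F_1$ be a homogeneous subfamily, of type $(P,Q)$, with $|\F_1|\ge|\F|^{\gamma}$. Here $\gamma>0$ is an absolute constant, by Lemma~\ref{product}. If some index is free, then $\F_1$ is in convex position. \emph{Assume from now on that no index is free.}

Call a member of $\F_1$ \emph{inner} if it is neither the first nor the last. Let $A<B<C$ be members of $\F_1$. Every probe of $B$ is hidden by $A$ or by $C$, so $U(B,A)$ and $U(B,C)$ are interlocked. In each of these two sets, the component whose closure lies in the other set contains no probe of $B$. The remaining component does contain one.

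Thus, for $B$ inner and any other $X\in\F_1$, the set $U(B,X)$ has a \emph{main} component $M(B,X)$, which contains probes of $B$, and a \emph{minor} component $m(B,X)$, which contains none. For $A<B<C$ in $\F_1$,
\begin{equation}\label{nest}
\overline{m(B,A)}\subseteq M(B,C),\qquad \overline{m(B,C)}\subseteq M(B,A).
\end{equation}

Two members $A<B$ of $\F_1$, at least one of them inner, have exactly four common tangents. We denote these by $x_1(A,B)<\dots<x_4(A,B)$. Then
$$U(B,A)=(x_1,x_2)\cup(x_3,x_4).$$
If $A$ is inner, its probe near $0$ shows that
$$M(A,B)=[0,x_1)\cup(x_4,2\pi),\qquad m(A,B)=(x_2,x_3).$$

For $B$ inner, define the \emph{zones} of $B$ by
\begin{align*}
Z(B)&=\bigcap_{A<B}M(B,A)=(\lambda(B),\rho(B)),\\
Z'(B)&=\bigcap_{C>B}M(B,C)=[0,\lambda'(B))\cup(\rho'(B),2\pi),
\end{align*}
where $A$ and $C$ range over $\F_1$. By~\eqref{nest}, $Z(B)$ contains every $\overline{m(B,C)}$ with $C>B$, and $Z'(B)$ contains every $\overline{m(B,A)}$ with $A<B$. In particular $Z(B)$ is nonempty, and it meets the interval $(\lambda'(B),\rho'(B))$.

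\subsection{Second system of probes}
Give each inner body $B$ four new probes:
$$\lambda(B)^+,\qquad\rho(B)^-,\qquad\lambda'(B)^-,\qquad\rho'(B)^+ .$$
Here $\theta^+$ and $\theta^-$ denote directions slightly larger and slightly smaller than $\theta$, with no common tangent in $(\theta,\theta^+]$ or in $[\theta^-,\theta)$. The first two probes lie in $Z(B)$, so no earlier member of $\F_1$ hides them. The last two lie in $Z'(B)$, so no later member hides them.

Let $\F_2$ be a subfamily of inner bodies that is homogeneous for the new probes. By Lemma~\ref{product} we can take $|\F_2|\ge(|\F_1|-2)^{\gamma'}$, with $\gamma'>0$ an absolute constant.

\begin{lemma}\label{five}
If none of the four new indices is free on $\F_2$, then $|\F_2|\le5$.
\end{lemma}
\begin{proof}
The assumption means the following for all $A<B$ in $\F_2$. The body $B$ hides $A$ at $\lambda(A)^+$ and at $\rho(A)^-$. The body $A$ hides $B$ at $\lambda'(B)^-$ and at $\rho'(B)^+$.

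Call the pair $A<B$ \emph{positive} if $M(B,A)=(x_1,x_2)$, and \emph{negative} if $M(B,A)=(x_3,x_4)$. We claim that a positive pair satisfies
\begin{equation}\label{chain}
\rho(B)\le x_2\le\rho'(B)<x_3<\rho(A)\le x_4 .
\end{equation}

The first inequality holds because $Z(B)\subseteq(x_1,x_2)$. The fourth holds because $[x_2,x_3]\subseteq Z(A)$. It follows that $\rho(A)^->x_3$. Since $B$ hides $A$ at this direction, $\rho(A)^-$ lies in $(x_3,x_4)$, which gives the fifth inequality.

Next, $Z(B)$ lies in $(x_1,x_2)$ and meets $(\lambda'(B),\rho'(B))$. Hence $\lambda'(B)<x_2$ and $x_1<\rho'(B)$. The interval $[x_3,x_4]$ lies in $Z'(B)$ and to the right of $\lambda'(B)$, so $\rho'(B)<x_3$. Thus $\rho'(B)^+$ lies in $(x_1,x_3)$. Since $A$ hides $B$ at this direction, it lies in $(x_2,x_3)$. This gives the second inequality and proves the claim.

Suppose now that $A<B<C$ are members of $\F_2$ whose three pairs are positive. At $u=\rho(B)^-$ we have $h_C>h_B>h_A$. At $v=\rho'(B)^+$ we have $h_A>h_B>h_C$. Applying~\eqref{chain} to the three pairs, we get
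$$x_2(A,C)\le\rho'(C)<x_3(B,C)<u<v<x_3(A,B)<\rho(A)\le x_4(A,C).$$
Since $h_C(u)>h_A(u)$ and $u>x_2(A,C)$, the direction $u$ lies in $(x_3(A,C),x_4(A,C))$. Then $v$ lies in this interval too. So $h_C(v)>h_A(v)$, a contradiction.

Three negative pairs are excluded in the same way, after the reflection $\theta\mapsto2\pi-\theta$. Among any six bodies there are three whose pairs have the same sign. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Choose $C$ so large that $|\F|>n^C$ forces $|\F_1|\ge n$ and $(|\F_1|-2)^{\gamma'}\ge\max(n,6)$, for every $n\ge2$. If an index of the first system is free on $\F_1$, then $\F_1$ is in convex position. Otherwise Lemma~\ref{five} shows that an index of the second system is free on $\F_2$, and then $\F_2$ is in convex position. The statement about segments follows from Proposition~\ref{basics}(3).
\end{proof}

\section{Two constructions}\label{seclower}

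\subsection{Disjoint segments}
For completeness we give a family that attains the lower bound of Pach and T\'oth~\cite{PT98}. We claim no novelty for it.

Put $c=\lfloor(n+1)/4\rfloor$ and $\delta=1/(10c)$, and let $\varepsilon>0$ be small. For integers $|i|<c$ and $1\le l\le2c-2|i|$, let $S_{il}$ be the horizontal segment at height $i+\varepsilon l$ whose endpoints have abscissae
$$i+\delta i^2-\varepsilon(l-\delta l^2)\qquad\text{and}\qquad c+1+i-\delta i^2-\varepsilon(l+\delta l^2).$$
This gives $2c^2$ pairwise disjoint segments. We call $i$ the \emph{layer} of $S_{il}$.

The heights are ordered lexicographically by $(i,l)$. The left endpoints are ordered lexicographically by $(i,-l)$, and so are the right endpoints. It therefore makes sense to say that one segment is to the left of another.

Suppose that the middle one of three segments, by height, is also the middle one from left to right. Then the three lie in one layer or in three different layers. In both cases the quadratic terms make each endpoint of the middle segment stick out of the convex hull of the other two.

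It follows that the left endpoint of a segment $S$ is covered by a subfamily only if this subfamily has a member above and to the left of $S$, and a member below and to the left of $S$. The same holds on the right. So $S$ lies in the convex hull of a subfamily only if the subfamily has members in all four positions: above left, below left, above right and below right. The converse is clear. In particular the family is $4$-convex.

Now consider a subfamily in convex position with lowest layer $i$ and highest layer $j>i$. It has at most two members in each intermediate layer. Its size is therefore at most
$$(2c-2|i|)+(2c-2|j|)+2(j-i-1)\le4c-2<n .$$
A single layer has at most $2c<n$ members. This completes the proof of Theorem~\ref{quadratic}.

\subsection{Inscribed polygons}
The second construction uses the classical cover-free families defined by polynomials~\cite{KS,EFF}.

\begin{proof}[Proof of Theorem~\ref{lower}]
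Put $D=\lceil t/(k-1)\rceil$. By Bertrand's postulate there is a prime $q$ with $n/8t\le q\le n/4t$, and then $q\ge t$. Fix a set $T\subseteq\mathbb F_q$ of size $t$. Choose distinct points $p_{z,w}$ on the unit circle, for $z\in T$ and $w\in\mathbb F_q$, no two of them antipodal. For each polynomial $f$ over $\mathbb F_q$ of degree less than $D$, put
$$K_f=(1+\varepsilon_f)\,\conv\{p_{z,f(z)} : z\in T\},$$
where the $\varepsilon_f$ are distinct small positive numbers. By Proposition~\ref{basics}(3), these $q^D$ polygons form a family of class $t$.

Two of the polynomials agree in at most $D-1$ points, and $(k-1)(D-1)<t$. So, given $f$ and $k-1$ other polynomials, there is a $z\in T$ at which $f$ differs from all of them. If the $\varepsilon$'s are small enough, the corresponding vertex of $K_f$ lies outside the convex hull of the other $k-1$ polygons. Hence the family is $k$-convex.

Each member of a subfamily in convex position contributes its own vertex to the convex hull of that subfamily. All vertices lie on $tq$ lines through the origin, and a line contains at most two vertices of a convex polygon. Such a subfamily therefore has at most $2tq<n$ members.
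\end{proof}

\section{Conclusion and open problems}\label{secopen}

By working with the dual curves we have determined the order of magnitude of $P_4(n)$. We have also shown that $P_k^t(n)$ is polynomially bounded whenever it is finite, apart from the case $k=3$, $t=1$. Three quantitative questions remain.

Theorem~\ref{quadratic} places $P_4(n)/n^2$ asymptotically between $1/8$ and $1/2$. We have not determined the constant. Our proof uses only subfamilies made of two chains, whereas the largest convex subfamilies of the construction are made of four. Is $P_4(n)=(1/8+o(1))n^2$?

The optimal exponent for $P_5^t(n)$ lies between $\lceil t/4\rceil$ and $O(t^4\log 2t)$. Is it linear in $t$?

The exponent in Theorem~\ref{four} comes from Ramsey's theorem and is very large, while the lower bound given here is only quadratic. What is the true exponent for $4$-convex families of segments?

\appendix
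\section{Basics on common tangents}

We prove Proposition~\ref{basics}.

(1) The support function of $\conv\bigcup\G$ is $\max_{C\in\G}h_C$. One body contains another if and only if its support function is at least as large in every direction.

(2) Let $B$ and $C$ be disjoint. Choose coordinates so that $B\subseteq\{x<0\}$ and $C\subseteq\{x>0\}$. The two horizontal directions are not common tangents. Every other direction is that of a vector $(s,1)$ or $(s,-1)$. For each choice of sign, the function
$$s\longmapsto\max_{(x,y)\in C}(sx\pm y)-\max_{(x,y)\in B}(sx\pm y)$$
is continuous, strictly increasing, and unbounded above and below. It therefore has exactly one zero, at which it changes sign.

(3) A common tangent line of two of the polygons contains exactly one vertex of each, say $p$ and $p'$, with $p\ne p'$. It therefore supports an edge of the convex hull of their union, and this hull has at most $2t$ edges (a segment counting as two). Near the direction of this tangent, the difference of the two support functions is $\theta\mapsto\langle p-p',(\cos\theta,\sin\theta)\rangle$, which changes sign. \qed

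\end{document}
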